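# Grothendieck constants of graphs with a large Lovász number: Lower bounds through Schur products and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grothendieck constant of a graph is the integrality gap of the semidefinite relaxation for quadratic forms supported on its edges. It is at most a multiple of $\log\vartheta$, where $\vartheta$ is the Lovász number of the complement. Recent examples show that it can stay bounded as $\vartheta\to\infty$. We prove that this is impossible when $\vartheta$ is large relative to the number $n$ of vertices. For every graph and every $p\ge2$, the constant is at least a universal multiple of $(\log_+(\vartheta n^{-1/p}))^{1/p}$. A bounded Grothendieck constant therefore forces $\vartheta\le n^{O(1/\log\log n)}$. The bound extends to vectors of any given rank. For every graph with $\vartheta\ge n^{\delta}$, where $\delta>0$ is fixed, it shows that the least rank guaranteeing a constant-factor approximation to the relaxation is of exact order $\log n$.

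## 1 Introduction

*The problem:* Let $G=(V,E)$ be a graph with $n$ vertices and at least one edge. For weights $\omega\in\mathbb R^E$ and an integer $r\ge1$, set

$$
\mathcal V_r(\omega)=\max\Big\{\sum_{uv\in E}\omega_{uv}\langle z_u,z_v\rangle \;:\; z_u\in\mathbb R^r,\ |z_u|=1\Big\}.
$$

The case $r=1$ is an optimization over signs, and $\mathcal V_\infty=\sup_r\mathcal V_r$ is its semidefinite relaxation. The rank-$r$ Grothendieck constant of $G$ is

$$
\kappa_r(G)=\sup_{\omega\ne0}\frac{\mathcal V_\infty(\omega)}{\mathcal V_r(\omega)}\ge1,
$$

and $\kappa(G)=\kappa_1(G)$. Alon, Makarychev, Makarychev and Naor (2006) proved that

$$
c\log \operatorname{cl}(G)\le\kappa(G)\le C\log\vartheta(\overline G),
\tag{1.1}
$$

where $\operatorname{cl}(G)$ is the clique number and $\vartheta(\overline G)$ is the Lovász number of the complement. They asked what a large value of $\vartheta(\overline G)$ guarantees about $\kappa(G)$. We study this question when $\vartheta(\overline G)$ is at least a power of $n$, as it is for complete graphs and dense random graphs.

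*Literature review:* Alon and Berger (2008) showed that $\kappa$ has order $\log n$ for the random graph $G(n,1/2)$. They also gave a lower bound for regular graphs whose nontrivial eigenvalues are small. Alon later asked whether $\kappa(G)\ge c\log\vartheta(\overline G)$ always holds; see Wu and Yang (2026a) for the history. Khot and Naor (2012, Section 3) asked whether $\kappa(G)$ must at least tend to infinity with $\vartheta(\overline G)$. Briët, de Oliveira Filho and Vallentin (2014) extended the upper bound in (1.1) to higher ranks.

Without a restriction on $n$, both questions have negative answers. Wu and Yang (2026a) constructed graphs with $\kappa(G)=o(\log\vartheta(\overline G))$, and gave structural conditions under which the logarithmic lower bound does hold. Wu and Yang (2026b) then found graphs with arbitrarily large $\vartheta(\overline G)$ and with $\kappa(G)$ arbitrarily close to the classical Grothendieck constant. The orders of the first examples are at least exponential in $\vartheta(\overline G)$. No bound on the order is given for the second ones. To our knowledge, it has remained open whether a graph with bounded Grothendieck constant can have a Lovász number polynomial in its order.

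*Our contributions:* We show that it cannot. The main result, Theorem 3.1, is a lower bound on $\kappa_r(G)$ in terms of $\vartheta(\overline G)$, $n$ and $r$ alone. It has three consequences.

1. The question of Khot and Naor has a positive answer in the polynomial regime. If $\vartheta(\overline G)\ge n^\delta$ with $\delta\le1/2$, then $\kappa(G)\ge c(\log n/\log\log n)^\delta$.
2. In the same regime, the least rank $r$ for which $\kappa_r(G)$ falls below a given constant has order $\log\vartheta(\overline G)$. This is a rank form of the logarithmic bound asked for by Alon, and it is sharp.
3. Every graph or its complement has Grothendieck constant at least $c\sqrt{\log n/\log\log n}$. The bound (1.1) and Ramsey's theorem give only $c\log\log n$.

We do not prove that $\kappa(G)\ge c_\delta\log n$ when $\vartheta(\overline G)\ge n^\delta$. That stronger statement remains open.

The difficulty is that a matrix certifying a large Lovász number has entries of both signs, so averaging with it does not preserve bounded functions. We compare two Schur products of powers of this matrix. One is supported on the graph, and the other defines a Markov chain. Section A.1 outlines the argument and credits the earlier ideas that it uses.

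*Organization:* Section 2 introduces certificates, Hermite expansions and the quantities used in the proofs. Section 3 states the lower bounds, and Section 4 applies them to low-rank solutions. Section 5 concludes. Proofs are in Appendices A and B.

*Notation:* Logarithms are natural, and $\log_+=\max\{\log,0\}$. We write $|\cdot|$ for the Euclidean norm of a vector. For a matrix, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The Schur (entrywise) product is $A\odot B$, while $B^s$ is the spectral power of a positive semidefinite matrix. Throughout, $X$ is a standard Gaussian vector in $\mathbb R^d$ and $\vartheta=\vartheta(\overline G)$.

## 2 Preliminaries

The objective defining $\mathcal V_r(\omega)$ is affine in each $z_u$. We may therefore replace the constraints $|z_u|=1$ by $|z_u|\le1$, and we do so without further comment.

### 2.1 The Lovász number and its certificates

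Call a real matrix $B=(B_{uv})_{u,v\in V}$ a *certificate* if it is positive semidefinite, has unit diagonal, and vanishes at distinct nonadjacent vertices. By Lovász (1979),

$$
\vartheta=\max\{\|B\|: B\text{ is a certificate}\},
\qquad
\vartheta(G)\,\vartheta(\overline G)\ge n.
\tag{2.1}
$$

Also, $2\le\vartheta\le n$, and there are unit vectors $s_u$ with

$$
\langle s_u,s_v\rangle=-\frac1{\vartheta-1},\qquad uv\in E;
\tag{2.2}
$$

see Karger, Motwani and Sudan (1998).

The next example shows why signed certificates matter. It is a variant of a construction in Wu and Yang (2026a, Section 3.3).

**Example 2.1.** Let $V=\{-1,1\}^N$ with $N$ large, and join two points if their Hamming distance is at least $3N/4$. This graph has no triangles. The vectors $u/\sqrt N$ have inner products at most $-1/2$ on the edges. Hence every $D$-regular subgraph has an eigenvalue at most $-D/2$. The clique bound and the spectral bound of Alon and Berger thus give only constants.

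The Lovász number is nevertheless polynomial in $n=2^N$. Buhrman, Cleve, de Wolf and Zalka (1999) showed that the OR function on $N$ bits can be approximated within $\varepsilon\in[2^{-N},1/3]$ by a polynomial of degree $O(\sqrt{N\log(1/\varepsilon)})$. Take $\varepsilon=2^{-cN}$ with $c>0$ small. Symmetrization gives a polynomial $q$ of degree at most $N/4$ with $q(0)\ge1-\varepsilon$ and $|q(j)|\le\varepsilon$ for $j=1,\dots,N$.

Let $\Delta$ multiply the Walsh functions of degree $j$ by $j$, and let $R$ be the antipodal permutation. The entries of $q(\Delta)$ vanish at distances greater than $N/4$. Therefore $B=I+\varepsilon^{-1}Rq(\Delta)$ is a certificate, and $\vartheta\ge\|B\|\ge\varepsilon^{-1}=n^c$.

### 2.2 Hermite expansions

Let $H_\alpha$, $\alpha\in\mathbb N_0^d$, be the orthonormal Hermite polynomials on $\mathbb R^d$, and let $|\alpha|=\sum_i\alpha_i$. For a square-integrable vector-valued function $h$, put $\widehat h(\alpha)=\mathrm E[h(X)H_\alpha(X)]$. The generating function of the Hermite polynomials gives

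$$
\mathrm E\,h(X+\mu)=\sum_\alpha\widehat h(\alpha)\frac{\mu^\alpha}{\sqrt{\alpha!}},\qquad\mu\in\mathbb R^d.
\tag{2.3}
$$

We describe $h$ by its linear part and a weighted norm of the remainder:

$$
h^{(1)}=\mathrm E[h(X)X'],\qquad
N(h)^2=\sum_{|\alpha|\ne1}2^{-|\alpha|}|\widehat h(\alpha)|^2.
$$

If $|h|\le1$, then $\|h^{(1)}\|_F\le1$ by Bessel's inequality.

### 2.3 Quantities of interest

Fix a certificate $B$ and a real number $p\ge2$. Define

$$
w=\frac{B\odot B^{p-1}}{\operatorname{tr}B^p},\qquad
m=\frac{B^{p/2}\odot B^{p/2}}{\operatorname{tr}B^p},\qquad
\pi_u=\frac{(B^p)_{uu}}{\operatorname{tr}B^p}.
\tag{2.4}
$$

By the Schur product theorem, $w$ and $m$ are positive semidefinite. The entries of each sum to one. The matrix $w$ vanishes at distinct nonadjacent vertices, and its trace is

$$
t=\operatorname{tr}w=\frac{\operatorname{tr}B^{p-1}}{\operatorname{tr}B^p}.
\tag{2.5}
$$

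The matrix $m$ need not vanish off the graph, but its entries are nonnegative and its row sums are $\pi_u>0$. Thus $M_{uv}=m_{uv}/\pi_u$ is a Markov transition matrix, reversible with respect to $\pi$.

For a family $\xi=(\xi_u)_{u\in V}$ in a Euclidean space, write

$$
w[\xi]=\sum_{u,v}w_{uv}\langle\xi_u,\xi_v\rangle,\qquad
m[\xi]=\sum_{u,v}m_{uv}\langle\xi_u,\xi_v\rangle,\qquad
\pi[\xi]=\sum_u\pi_u|\xi_u|^2.
$$

Let $\mathcal F$ be the set of families $f=(f_u)_{u\in V}$ of measurable functions from $\mathbb R^d$ to the unit ball of $\mathbb R^r$. With $\widehat f(\alpha)=(\widehat f_u(\alpha))_{u\in V}$, set

$$
\mathcal L(f)=\sum_{|\alpha|=1}w[\widehat f(\alpha)],\qquad
\mathcal N(f)=\sum_{|\alpha|\ne1}2^{-|\alpha|}\,w[\widehat f(\alpha)].
\tag{2.6}
$$

Both quantities are nonnegative.

## 3 Lower bounds for Grothendieck constants

We begin with a statement for a given certificate. The results of this section are proved in Section A.2.

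**Proposition 3.1.** *Let $B$ be a certificate, let $p\ge2$, and let $r\ge1$ and $d\ge2r$ be integers. If the number $t$ in (2.5) satisfies $t\le e^{-3d}$, then*

$$
\kappa_r(G)\ge\frac1{125}\Big(\frac d{2r}\Big)^{1/p}.
$$

Choosing an optimal certificate gives the main result.

**Theorem 3.1.** *Let $G$ be a graph with $n$ vertices and at least one edge. For every integer $r\ge1$ and every real $p\ge2$,*

$$
\kappa_r(G)\ge\frac1{375}\left(\frac1r\log_+\frac{\vartheta(\overline G)}{n^{1/p}}\right)^{1/p}.
\tag{3.1}
$$

A larger $p$ weakens the requirement on $\vartheta$ and lowers the exponent. The two corollaries balance these effects in different ways.

**Corollary 3.1.** *Let $n\ge16$ and $0<\delta\le1/2$. If $\vartheta(\overline G)\ge n^\delta$, then*

$$
\kappa(G)\ge\frac1{1000}\Big(\frac{\log n}{\log\log n}\Big)^\delta.
$$

**Corollary 3.2.** *Let $n\ge16$. If $\kappa(G)\le K$, then*

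$$
\vartheta(\overline G)\le n^{4\log(375K)/\log\log n}.
$$

Since $n\ge\vartheta$, a graph with $\kappa(G)\le K$ and $\vartheta\ge16$ has at least $\vartheta^{\,c_K\log\log\vartheta}$ vertices, where $c_K=1/(4\log(375K))$. So no construction with the properties in Wu and Yang (2026b) can have polynomial size.

**Example 3.1.** For the graphs in Example 2.1, Corollary 3.1 gives $\kappa(G)\ge(\log n)^{c'}$ for some $c'>0$ and all large $n$.

## 4 Low-rank solutions of the relaxation

Theorem 3.1 is sharp in the following sense: it locates, up to constants, the rank at which the gap becomes bounded. For $C>1$, define

$$
r_C(G)=\min\{r\ge1:\kappa_r(G)\le C\}.
$$

This is the least rank that approximates the relaxation within a factor $C$ for every weighting of $G$.

### 4.1 The rank needed for a constant factor

**Theorem 4.1.** *Let $C>1$ and $0<\delta\le1$. There is a constant $A_C$, depending only on $C$, such that every graph with an edge and with $\vartheta(\overline G)\ge n^\delta$ satisfies*

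$$
\frac{\delta}{2}(375C)^{-2/\delta}\log n\;\le\; r_C(G)\;\le\; A_C\log\vartheta(\overline G)\;\le\;A_C\log n.
$$

The upper bound is essentially known; see Briët, de Oliveira Filho and Vallentin (2014). We include a proof in Lemma B.5. The lower bound is new. It fails without a hypothesis relating $\vartheta$ to $n$: for $C=2$, the graphs of Wu and Yang (2026b) have $r_C(G)=1$ and unbounded $\vartheta$.

### 4.2 A graph and its complement

**Corollary 4.1.** *Let $G$ have $n\ge16$ vertices. There is $H\in\{G,\overline G\}$, with at least one edge, such that for every $C>1$,*

$$
\kappa(H)\ge\frac1{1000}\sqrt{\frac{\log n}{\log\log n}},
\qquad
r_C(H)\ge\frac{\log n}{4(375C)^4}.
$$

The second bound has the best possible order, since $r_C(H)\le A_C\log n$ for every $H$.

### 4.3 Discussion

*Comparison to Alon and Berger (2008):* For random graphs and $r=1$, their bound of order $\log n$ is stronger than Corollary 3.1. Their spectral criterion, like those of Wu and Yang (2026a), concerns nonnegative matrices supported on the graph. Theorem 3.1 uses only the value of the Lovász number, and so also covers graphs such as those in Example 2.1.

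*The exponent:* The exponent $1/p$ comes from the Hölder inequality in Lemma B.1. It does not affect the order of the rank at which the right side of (3.1) is constant. This is why Theorem 4.1 is sharp in $n$. We do not claim that the exponent, or the dependence on $\delta$ in Theorem 4.1, is optimal.

## 5 Conclusions

A large Lovász number does not by itself force a large Grothendieck constant, but it does once it is polynomial in the order of the graph. More precisely, the constant tends to infinity along every sequence of graphs with $\log\vartheta\cdot\log\log n/\log n\to\infty$. In the polynomial regime, logarithmic rank is both necessary and sufficient for a constant-factor approximation.

Two questions remain. The first is whether $\vartheta\ge n^\delta$ implies $\kappa(G)\ge c_\delta\log n$. The second is to determine the largest Lovász number that an $n$-vertex graph with bounded Grothendieck constant can have.

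## Appendix A Proofs of the main results

### A.1 Roadmap

We attach independent Gaussian labels to the vertices and use them to define random edge weights. The weights reward the linear part of a function of the labels and penalize the rest. Operators of this kind underlie the Davie–Reeds bound on Grothendieck's constant and the gap instances of Khot and O'Donnell (2009). The proof has three steps.

1. In dimension $d$, a bounded function of the labels can be almost exactly linear. This gives a lower bound of constant order on the relaxation.
2. Any rank-$r$ assignment to the labelled graph is close to some $f\in\mathcal F$, provided the trace $t$ is small (Lemma B.4). The use of random labels and a contraction inequality here follows Wu and Yang (2026b, Lemma 2.2).
3. For $f\in\mathcal F$, a small value of $\mathcal N(f)$ forces a small value of $\mathcal L(f)$ (Lemma B.3).

The third step is where the signs of the certificate are handled. Lemma B.1 transfers both quantities from $w$ to the Markov matrix $M$, and averaging by $M$ preserves boundedness. The inequalities in Lemma B.1 are the familiar convexity properties of the Wigner–Yanase–Dyson form $\operatorname{tr}(B^sDB^{p-s}D)$ in $s$. For the related use of Schur squares in bounding the vector chromatic number, see Balla (2024).

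### A.2 Proofs

**Proof of Proposition 3.1:** Put $\Lambda=e^d$ and $\eta=(2r/d)^{1/p}$. Since $d\ge2r\ge2$, we have $\Lambda\ge4$ and $2r/d\le\eta\le1$.

Define

$$
\varphi(x)=\big(2^{-|\alpha|/2}H_\alpha(x)\big)_{\alpha\in\mathbb N_0^d}\in\ell^2,
\qquad
\mathrm E|\varphi(X)|^2=\sum_\alpha2^{-|\alpha|}=2^d.
$$

Let $P$ be the projection onto the coordinates with $|\alpha|=1$, and let $P^\perp=I-P$. Set

$$
k(x,x')=2\langle P\varphi(x),P\varphi(x')\rangle-\Lambda\langle P^\perp\varphi(x),P^\perp\varphi(x')\rangle.
$$

Note that $|k(x,x')|\le\Lambda|\varphi(x)||\varphi(x')|$. Let $X_u$, $u\in V$, be independent copies of $X$, and take the random weights

$$
\omega_{uv}=2w_{uv}\,k(X_u,X_v),\qquad uv\in E.
$$

Because $w$ vanishes at distinct nonadjacent vertices, for any vectors $z_u$,

$$
\sum_{uv\in E}\omega_{uv}\langle z_u,z_v\rangle=\sum_{u\ne v}w_{uv}\,k(X_u,X_v)\langle z_u,z_v\rangle.
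\tag{A.1}
$$

The sum on the right is over ordered pairs.

*Step 1: the relaxation.* Let $y_0(x)=x/(4\sqrt d)$ and $y(x)=y_0(x)\mathbf 1_{\{|y_0(x)|\le1\}}$. For $s\ge0$, we have $s\mathbf 1_{\{s>1\}}\le e^{4d(s-1)}$. Applying this with $s=|y_0(X)|^2$ gives

$$
\varepsilon:=\mathrm E|y(X)-y_0(X)|^2\le e^{-4d}\,\mathrm E\,e^{|X|^2/4}=(\sqrt2\,e^{-4})^d.
$$

Since $d\ge2$, it follows that $\sqrt\varepsilon\le0.026$ and $\Lambda\varepsilon\le0.005$. The function $y_0$ is linear with $\|y_0^{(1)}\|_F=1/4$. Hence $\|y^{(1)}\|_F\ge1/4-\sqrt\varepsilon$ and $N(y)^2\le\varepsilon$.

Use $z_u=y(X_u)$ in (A.1). The labels are independent, and $\sum_{u\ne v}w_{uv}=1-t\ge1-e^{-6}$. Therefore

$$
\mathrm E\,\mathcal V_\infty(\omega)\ge(1-t)\big(\|y^{(1)}\|_F^2-\Lambda N(y)^2\big)
\ge(1-e^{-6})(0.224^2-0.005)\ge\frac1{25}.
\tag{A.2}
$$

*Step 2: rank $r$.* Choose vectors $b_u\in\mathbb R^n$ with $\langle b_u,b_v\rangle=w_{uv}$. Put $\Phi_u(x)=b_u\otimes\varphi(x)$, an element of $\mathcal H=\mathbb R^n\otimes\ell^2$. Then

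$$
\sum_u\mathrm E|\Phi_u(X)|^2=2^dt.
$$

Let $P$ act on the middle factor of $\mathcal H\otimes\mathbb R^r=\mathbb R^n\otimes\ell^2\otimes\mathbb R^r$, and define

$$
Q(Z)=2\|PZ\|^2-\Lambda\|P^\perp Z\|^2.
$$

For vectors $z_u$ in the unit ball of $\mathbb R^r$, put $Z=\sum_u\Phi_u(X_u)\otimes z_u$. The right side of (A.1) equals $Q(Z)$ minus the terms with $u=v$. It is thus at most

$$
Q(Z)+\Lambda\sum_u|\Phi_u(X_u)|^2.
\tag{A.3}
$$

For $f\in\mathcal F$, put $Z_f=\sum_u\mathrm E[\Phi_u(X)\otimes f_u(X)]$. By (2.6),

$$
2\|PZ_f\|^2=\mathcal L(f),\qquad\|P^\perp Z_f\|^2=\mathcal N(f).
$$

We use $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$ on the range of $P$, and $\|a+b\|^2\ge\frac12\|a\|^2-\|b\|^2$ on the range of $P^\perp$. As $\Lambda\ge4$, this gives

$$
Q(Z)\le2\mathcal L(f)-\frac\Lambda2\mathcal N(f)+\Lambda\|Z-Z_f\|^2
\le4\eta+\Lambda\|Z-Z_f\|^2.
\tag{A.4}
$$

The second inequality is Lemma B.3.

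By Lemma B.4, $\inf_f\|Z-Z_f\|\le D$. Here $D$ depends only on the labels, and $\mathrm ED^2\le8r2^dt$. Take the infimum over $f$ in (A.4), substitute into (A.3), and maximize over the $z_u$. Taking expectations then gives

$$
\mathrm E\,\mathcal V_r(\omega)\le4\eta+9r(2e)^dt\le4\eta+9r(2e^{-2})^d\le5\eta.
\tag{A.5}
$$

The last step uses $9(2e^{-2})^d\le2/d$ for $d\ge2$, together with $2r/d\le\eta$.

*Step 3: comparison.* Every realization of the labels satisfies $\mathcal V_\infty(\omega)\le\kappa_r(G)\mathcal V_r(\omega)$. By (A.2) and (A.5), $1/25\le5\eta\,\kappa_r(G)$, which is the claim. ∎

**Proof of Theorem 3.1:** By (2.1), there is a certificate with $\|B\|=\vartheta$. Hölder's inequality for its eigenvalues gives

$$
\operatorname{tr}B^{p-1}\le n^{1/p}(\operatorname{tr}B^p)^{1-1/p}.
$$

Since $\operatorname{tr}B^p\ge\vartheta^p$, we get $t\le n^{1/p}/\vartheta$.

Put $L=\log_+(\vartheta n^{-1/p})$. If $L<6r$, the right side of (3.1) is less than one and there is nothing to prove. Otherwise, take $d=\lfloor L/3\rfloor$. Then $d\ge2r$, $d\ge2L/9$ and $t\le e^{-L}\le e^{-3d}$. Proposition 3.1 yields

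$$
\kappa_r(G)\ge\frac1{125}\Big(\frac L{9r}\Big)^{1/p}\ge\frac1{375}\Big(\frac Lr\Big)^{1/p}. \qquad ∎
$$

**Proof of Corollary 3.1:** Let $\ell=\log\log n>1$, and define $p>2$ by $1/p=\delta(1-1/\ell)$. Then

$$
\log(\vartheta n^{-1/p})\ge x:=\frac{\delta\log n}{\ell}.
$$

Since $x\le\log n=e^\ell$,

$$
x^{1/p}=x^\delta x^{-\delta/\ell}\ge e^{-\delta}\delta^\delta\Big(\frac{\log n}\ell\Big)^\delta.
$$

Finally, $e^{-\delta}\delta^\delta\ge e^{-1/2-1/e}>0.4$, and Theorem 3.1 applies with $r=1$. ∎

**Proof of Corollary 3.2:** Let $\ell=\log\log n$ and $a=\log(375K)>1$. If $\ell\le4a$, the claim follows from $\vartheta\le n$. Otherwise, apply Theorem 3.1 with $r=1$ and $p=\ell/(2a)>2$. This gives

$$
\log\vartheta\le\frac{\log n}p+(375K)^p=\frac{2a\log n}\ell+\sqrt{\log n}\le\frac{4a\log n}\ell,
$$

because $\ell\le\sqrt{\log n}$. ∎

**Proof of Theorem 4.1:** Take $p=2/\delta$, so that $\log(\vartheta n^{-1/p})\ge(\delta/2)\log n$. If $\kappa_r(G)\le C$, then (3.1) gives

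$$
r\ge\frac\delta2(375C)^{-2/\delta}\log n.
$$

For the upper bound, apply Lemma B.5 with $\varepsilon=(C-1)/(C+1)$, and use $2\le\vartheta\le n$. ∎

**Proof of Corollary 4.1:** By (2.1), some $H\in\{G,\overline G\}$ has $\vartheta(\overline H)\ge\sqrt n>1$. In particular, $H$ has an edge. Apply Corollary 3.1 and Theorem 4.1 with $\delta=1/2$. ∎

## Appendix B Technical lemmas and their proofs

### B.1 Comparison of Schur products

**Lemma B.1.** *For every family $\xi=(\xi_u)_{u\in V}$ in a Euclidean space,*

$$
\pi[M\xi]\;\le\; m[\xi]\;\le\; w[\xi]\;\le\; m[\xi]^{2/p}\,\pi[\xi]^{1-2/p},
$$

*where $(M\xi)_u=\sum_vM_{uv}\xi_v$. For $p=2$, the last factor is read as one.*

**Proof:** The Markov operator $M$ is self-adjoint on $L^2(\pi)$, and its quadratic form is $m[\cdot]\ge0$. Its spectrum therefore lies in $[0,1]$. Thus $M^2\preceq M$, which is the first inequality.

Let $\lambda_i\ge0$ be the eigenvalues of $B$, with orthonormal eigenvectors $\psi_i$. Define the symmetric nonnegative array

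$$
c_{ij}=\frac1{\operatorname{tr}B^p}\Big|\sum_u\psi_i(u)\psi_j(u)\xi_u\Big|^2.
$$

Expanding the powers of $B$ in (2.4) gives

$$
w[\xi]=\sum_{i,j}\lambda_i\lambda_j^{p-1}c_{ij},\qquad
m[\xi]=\sum_{i,j}(\lambda_i\lambda_j)^{p/2}c_{ij},\qquad
\pi[\xi]=\sum_{i,j}\lambda_j^pc_{ij}.
$$

The last identity uses $\sum_i\psi_i(u)\psi_i(v)=\mathbf 1_{\{u=v\}}$.

The second inequality follows from the symmetry of $c_{ij}$ and

$$
\lambda_i\lambda_j^{p-1}+\lambda_j\lambda_i^{p-1}\ge2(\lambda_i\lambda_j)^{p/2}.
$$

The third is an equality for $p=2$. For $p>2$, it is Hölder's inequality, since

$$
\lambda_i\lambda_j^{p-1}=\big((\lambda_i\lambda_j)^{p/2}\big)^{2/p}\big(\lambda_j^p\big)^{1-2/p}. \qquad ∎
$$

### B.2 Linear parts of bounded functions

**Lemma B.2.** *If $h:\mathbb R^d\to\mathbb R^r$ is measurable and $|h|\le1$, then*

$$
\|h^{(1)}\|_F\le\sqrt{\frac{2r}d}\,\big(1+e^{d/2}N(h)\big).
$$

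**Proof:** Take any $\mu$ with $|\mu|^2=d/2$. The left side of (2.3) has norm at most one, and the terms with $|\alpha|=1$ sum to $h^{(1)}\mu$. By the Cauchy–Schwarz inequality, the other terms have total norm at most

$$
N(h)\Big(\sum_\alpha\frac{2^{|\alpha|}\mu^{2\alpha}}{\alpha!}\Big)^{1/2}=N(h)e^{|\mu|^2}=N(h)e^{d/2}.
$$

Hence $\|h^{(1)}\|\le\sqrt{2/d}\,(1+e^{d/2}N(h))$. The matrix $h^{(1)}$ has rank at most $r$, so $\|h^{(1)}\|_F\le\sqrt r\,\|h^{(1)}\|$. ∎

**Lemma B.3.** *Let $d\ge2r$ and $\eta=(2r/d)^{1/p}$. Every $f\in\mathcal F$ satisfies*

$$
\mathcal L(f)\le2\eta+\frac{e^d}4\mathcal N(f).
$$

**Proof:** Put $h_u=\sum_vM_{uv}f_v$. Since $M$ is a Markov matrix, $|h_u|\le1$. The first two inequalities of Lemma B.1 give

$$
\sum_u\pi_uN(h_u)^2=\sum_{|\alpha|\ne1}2^{-|\alpha|}\,\pi[M\widehat f(\alpha)]\le\mathcal N(f).
\tag{B.1}
$$

Let $a_u=f_u^{(1)}$, regarded as a vector with the Frobenius inner product. Then $\|a_u\|_F\le1$, $(Ma)_u=h_u^{(1)}$ and $\mathcal L(f)=w[a]$. By Lemma B.2, (B.1) and the Cauchy–Schwarz inequality,

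$$
m[a]=\sum_u\pi_u\langle a_u,h_u^{(1)}\rangle
\le\sum_u\pi_u\|h_u^{(1)}\|_F
\le\sqrt{\frac{2r}d}\Big(1+\sqrt{e^d\mathcal N(f)}\Big).
$$

Now use the last inequality of Lemma B.1, with $\pi[a]\le1$ and $2/p\le1$. It gives

$$
\mathcal L(f)\le m[a]^{2/p}\le\eta\Big(1+\sqrt{e^d\mathcal N(f)}\Big).
$$

The claim follows from $\sqrt x\le1+x/4$ and $\eta\le1$. ∎

### B.3 Random labels

**Lemma B.4.** *Let $\Phi_u:\mathbb R^d\to\mathcal H$, $u\in V$, be measurable maps into a separable Hilbert space, and suppose that $\sigma^2=\sum_u\mathrm E|\Phi_u(X)|^2<\infty$. Let $X_u$ be independent copies of $X$. There is a function $D\ge0$ of the $X_u$, with $\mathrm ED^2\le8r\sigma^2$, such that for all $z_u$ in the unit ball of $\mathbb R^r$,*

$$
\inf_{f\in\mathcal F}\Big\|\sum_u\Phi_u(X_u)\otimes z_u-\sum_u\mathrm E[\Phi_u(X)\otimes f_u(X)]\Big\|\le D.
$$

**Proof:** Identify $\mathcal H\otimes\mathbb R^r$ with the Hilbert–Schmidt operators $Y:\mathcal H\to\mathbb R^r$. The set of second sums, as $f$ ranges over $\mathcal F$, is convex. Its support function at $Y$ is $\sum_u\mathrm E|Y\Phi_u(X)|$. The inner product of $Y$ with the first sum is at most $\sum_u|Y\Phi_u(X_u)|$. By the dual formula for the distance to a convex set, we may take

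$$
D=\sup_{\|Y\|_F\le1}\sum_u\Big(|Y\Phi_u(X_u)|-\mathrm E|Y\Phi_u(X)|\Big).
$$

This is nonnegative because $Y=0$ is allowed.

Let $g_u$ and $\gamma_u$ be standard Gaussian variables in $\mathbb R$ and $\mathbb R^r$, independent of each other and of the labels. We use symmetrization, the comparison of Rademacher and Gaussian averages, and the Sudakov–Fernique inequality; see Ledoux and Talagrand (1991). With $\pi$ denoting the circle constant in the rest of this proof, they give

$$
\begin{aligned}
\mathrm ED
&\le\sqrt{2\pi}\;\mathrm E\sup_{\|Y\|_F\le1}\sum_ug_u|Y\Phi_u(X_u)|\\
&\le\sqrt{2\pi}\;\mathrm E\sup_{\|Y\|_F\le1}\sum_u\langle\gamma_u,Y\Phi_u(X_u)\rangle\\
&=\sqrt{2\pi}\;\mathrm E\Big\|\sum_u\Phi_u(X_u)\otimes\gamma_u\Big\|
\le\sqrt{2\pi r}\,\sigma.
\end{aligned}
$$

The second inequality is applied conditionally on the labels. It is valid because the Euclidean norm is 1-Lipschitz.

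Replacing $X_u$ by an independent copy $X_u'$ changes $D$ by at most $\max\{|\Phi_u(X_u)|,|\Phi_u(X_u')|\}$. The Efron–Stein inequality gives $\operatorname{Var}D\le\sigma^2$. Therefore $\mathrm ED^2\le(2\pi r+1)\sigma^2\le8r\sigma^2$. ∎

### B.4 The upper bound on the rank

The following truncation argument goes back to Alon, Makarychev, Makarychev and Naor (2006) and Briët, de Oliveira Filho and Vallentin (2014). We follow the form in Wu and Yang (2026a, Lemma 3.3).

**Lemma B.5.** *Let $0<\varepsilon<1$. If $r\ge32\varepsilon^{-2}\log(3\vartheta/\varepsilon)$, then $\kappa_r(G)\le(1+\varepsilon)/(1-\varepsilon)$.*

**Proof:** Fix $\omega$ and put $\mathcal V=\mathcal V_\infty(\omega)$. For families in a Hilbert space, let $q(x)=\sum_{uv\in E}\omega_{uv}\langle x_u,x_v\rangle$, and let $q(x,y)$ be the associated symmetric bilinear form.

If all $|x_u|\le1$, then $q(x)\le\mathcal V$. Tensoring with the vectors in (2.2) gives $q(x)\ge-(\vartheta-1)\mathcal V$. By polarization,

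$$
|q(x,y)|\le\vartheta\,\mathcal V\,\max_u|x_u|\,\max_u|y_u|.
\tag{B.2}
$$

Let $z_u$ be unit vectors attaining $\mathcal V$. Put $x_u=\Gamma z_u/\sqrt r$, where $\Gamma$ is a standard Gaussian matrix with $r$ rows. Set $y_u=x_u\mathbf 1_{\{|x_u|^2\le1+\varepsilon\}}$.

We have $\mathrm E|x_u|^4\le3$ and $\mathrm P[|x_u|^2>1+\varepsilon]\le e^{-r\varepsilon^2/8}$. Hence

$$
\big(\mathrm E|x_u-y_u|^2\big)^{1/2}\le3^{1/4}e^{-r\varepsilon^2/32}\le\frac\varepsilon{2\vartheta}.
$$

Regard $x_u$ and $y_u$ as elements of the Hilbert space of square-integrable random vectors. In that space, $q(x)=\mathcal V$, and (B.2) gives

$$
q(y)=q(x)+q(y-x,y+x)\ge(1-\varepsilon)\mathcal V.
$$

Every realization of $y_u$ lies in the ball of radius $\sqrt{1+\varepsilon}$ in $\mathbb R^r$. Thus $q(y)\le(1+\varepsilon)\mathcal V_r(\omega)$, and the lemma follows. ∎
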